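# Global boundedness for Kolmogorov equations from one weighted energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou (2024) proved that weak subsolutions of degenerate Kolmogorov equations with rough coefficients are bounded up to the boundary of a bounded product domain. We give a short proof. The energy inequality is tested with a small power of a solution of the constant-coefficient adjoint equation. Concavity of the power cancels the error caused by the rough diffusion, and Hölder's inequality then gives the critical gain of integrability. One argument covers both of Hou's hypotheses and both estimates. It also allows a critical drift together with lower-order terms in divergence form.

## 1. Introduction

### 1.1 Setting

Let $N=m_0+\dots+m_\kappa\ge2$ with $m_0\ge\dots\ge m_\kappa\ge1$. Let $B$ be an $N\times N$ block matrix whose only nonzero blocks are the subdiagonal ones $B_1,\dots,B_\kappa$, where $B_j$ has size $m_j\times m_{j-1}$ and rank $m_j$. Put
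$$Q=m_0+3m_1+\dots+(2\kappa+1)m_\kappa,\qquad n=Q+2\ge4 .$$
Write $x=(v,y)\in\mathbb R^{m_0}\times\mathbb R^{N-m_0}$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in $v$ only. Set
$$X=\langle Bx,D_x\rangle,\qquad Y=\partial_t-X,\qquad \mathcal K^*=-Y-\Delta .$$
The field $X$ is divergence free and differentiates only in $y$.

Let $\Omega=\mathcal V\times\mathcal U$, where $\mathcal V\subset\mathbb R^{m_0}$ is a bounded Lipschitz domain and $\mathcal U\subset\mathbb R^{N-m_0}$ is a bounded $C^{1,1}$ domain. Put
$$\Omega_T=\Omega\times(0,T),\qquad \mathcal O=\mathcal V\times\mathbb R^{N-m_0}\times(0,T),\qquad \Gamma=\mathcal V\times\partial\mathcal U\times(0,T).$$
On $\Gamma$ let $\sigma=\langle Bx,\mathbf n\rangle$, where $\mathbf n$ is the outer normal, and let $\Gamma^-=\{\sigma<0\}$. If $m_0=N$, there is no variable $y$ and everything concerning $\Gamma$ is omitted.

We consider functions $u$ such that
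$$u\in C([0,T];L^2(\Omega)),\qquad \nabla u\in L^2(\Omega_T),\qquad Zu=\operatorname{div}S\ \text{ for some }S\in L^2(\Omega_T;\mathbb R^{m_0}).\tag{1}$$
The last condition says that $Zu\in L^2_{y,t}H^{-1}(\mathcal V)$. With $Z=-X$, this is the space $V^0_{\rm kin}$ as printed in [H]. The customary kinetic space has $Z=Y$. **We allow either choice.**

The weak trace $u_\Gamma$ (see [AH, Si]) satisfies $\sigma u_\Gamma\in L^2_{\rm loc}(\Gamma)$ and is defined by Green's formula
$$\int_{\Omega_T}(-uZ\varphi+S\cdot\nabla\varphi)=\int_\Gamma\sigma u_\Gamma\varphi,\qquad\varphi\in C^1_c(\mathcal O).\tag{2}$$
We use nothing about the trace beyond this definition.

Let $A=(a^{ij})$ be a measurable $m_0\times m_0$ matrix with $|a^{ij}|\le\Lambda$ and $A\xi\cdot\xi\ge\lambda|\xi|^2$, where $\lambda>0$. A function satisfying (1) is a *subsolution* if, in distributions on $\Omega_T$,
$$Yu\le\operatorname{div}F+G,\qquad F=A\nabla u+bu+f,\qquad G=c\cdot\nabla u+du+g.\tag{3}$$
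Finally, $M\ge0$ is a constant that bounds the boundary data:
$$u(\cdot,0)\le M,\qquad (u-M)_+\in L^2_{y,t}H^1_0(\mathcal V),\qquad u_\Gamma\le M\ \text{ on }\{\sigma>0\}.\tag{4}$$
In [H], $M$ is the supremum of $u_+$ over the initial, velocity and inflow boundaries, so (4) holds. All suprema are essential suprema.

### 1.2 Previous results

Fix $q>n/2$.

**Hou's theorem** [H, Theorem 1]. *Let $d,g\in L^q(\Omega_T)$, and assume either*

- *(Data 1) $b,c,f\in L^{2q}(\Omega_T)$, or*
- *(Data 2) $c\in L^n(\Omega_T)$ and $b=f=0$.*

*Then every subsolution satisfies, with $C$ depending on the data,*
$$\sup_{\Gamma^-}u_\Gamma,\ \sup_{\Omega_T}u\ \le\ M+C\max\{1,M,\|(u-M)_+\|_2\},\tag{5}$$
$$\sup_{\Gamma^-}u_\Gamma,\ \sup_{\Omega_T}u\ \le\ (1+C)\max\{1,M\}.\tag{6}$$

Interior boundedness goes back to Pascucci and Polidoro [PP]. Other proofs are in [GIMV, GM, DMNZ], and unbounded lower-order terms are treated in [AR, DH]. Silvestre [Si] and Zhu [Z] proved boundary estimates for the kinetic Fokker–Planck equation.

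These proofs gain integrability in two stages. A Caccioppoli inequality controls $\nabla u$, and a hypoelliptic embedding is then applied. The embedding comes from bounds on the fundamental solution and its gradient, from averaging or subelliptic estimates, or from kinetic trajectories.

The only proof of the theorem above that we know is Hou's, which has the same structure. It uses two embedding theorems on the homogeneous group, a representation formula with a defect measure, and two rounds of estimates for a two-parameter truncation. Data 2 needs a separate bootstrap, and (5) and (6) need separate iterations.

### 1.3 What is new

**Theorem.** *Suppose that*
$$c\in L^n(\Omega_T),\qquad W:=|b|^2+|f|^2+|d|+|g|\in L^q(\Omega_T).$$
*Let $u$ be a subsolution satisfying (4). For $m\ge\max\{1,M\}$ put*
$$E=\{u>m\},\qquad I(m)=\int_E\big(|c|^n+|E|^{2q/n-1}W^q\big).$$
*Then, with $C$ depending only on $N,B,\lambda,\Lambda,q$,*
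$$\sup_{\Gamma^-}u_\Gamma\le\sup_{\Omega_T}u\le4m\,e^{CI(m)}.\tag{7}$$

This contains Hou's theorem, since Data 1 and Data 2 each imply the hypothesis.

- Taking $m=\max\{1,M\}$ and using $|E|\le|\Omega_T|$ gives (6). As in [H, §3.6], the constant involves $|\Omega_T|$.
- Taking $m=\max\{1,M\}+\|(u-M)_+\|_2$ gives $|E|\le1$ by Chebyshev's inequality. This proves (5), with a constant independent of $\Omega$ and $T$.

The theorem also allows $c\in L^{Q+2}$ together with nonzero $b$ and $f$. A remark after Theorem 1 of [H] notes that the method there does not reach this case.

The simplification comes from one identity. For smooth $\psi>0$ and $\varphi=\psi^\theta$,
$$\mathcal K^*\varphi=\theta\psi^{\theta-1}\mathcal K^*\psi+\frac{1-\theta}{\theta}\,\frac{|\nabla\varphi|^2}{\varphi}.\tag{8}$$
In an energy estimate with weight $\varphi$, the rough diffusion costs a fixed multiple of $|\nabla\varphi|^2/\varphi$. For small $\theta$, the last term of (8) pays this cost. We therefore need no separate Caccioppoli inequality, no representation formula for $u$, no gradient bound for the kernel and no analysis on the group.

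Sections 2 and 3 contain the whole estimate. Section 4 justifies the integration by parts and proves the trace bound, two facts that [H, §2.3] states without proof. We use no result of [H]. The outside inputs are Kolmogorov's Gaussian formula and the classical inequalities of Hardy–Littlewood–Sobolev (on the line), Hardy and Ladyzhenskaya, each stated where it is used.

**Credit for ideas.** Comparison with the constant-coefficient operator comes from [PP], and [DH] uses a smooth dual problem to prove a weak Harnack inequality. Our weight is related to Picone's identity and to Aronson's weighted energy estimates [A]. The level-set iteration and the time splitting are classical [St, LSU]. Section 4 uses mollification as in [DL] and extension across the inflow boundary as in [Si, Z]. To our knowledge, the use of (8) to obtain the gain of integrability is new.

## 2. The test function

Let $\Pi=\mathbb R^N\times(0,T)$ and $q'=q/(q-1)$.

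**Lemma 1.** *Let $U,R\ge0$ be integrable and vanish outside a bounded subset of $\Pi$. Suppose that, for some $L\ge1$ and all positive $\varphi\in C^\infty(\mathbb R^{N+1})$,*
$$\int U\,\mathcal K^*\varphi\le L\int U\,\frac{|\nabla\varphi|^2}{\varphi}+\int R\varphi.\tag{9}$$
*Put $\theta=1/(L+1)$. Then:*

*(a) $\|U\|_\rho\le C\|R\|_r$, where $\frac1r=1-\frac\theta n$, $\frac1\rho=\frac1r-\frac2n$ and $C=C(N,B,L)$;*

*(b) $\|U\|_{q'}\le C\|R\|_1$, where $C=C(N,B,L,q,T)$.*

Part (b) is needed only for a qualitative point in Section 4.

*Proof.* Let $\gamma_s$ be the centred Gaussian density on $\mathbb R^N$ with covariance
$$2\int_0^se^{-\tau B}\operatorname{diag}(I_{m_0},0)\,e^{-\tau B^{\mathsf T}}d\tau .$$
We recall Kolmogorov's formula (see [LP]). This matrix is positive definite with determinant $Cs^Q$, and $P_s\phi(x)=(\gamma_s*\phi)(e^{-sB}x)$ solves $\partial_sP_s\phi=(\Delta-X)P_s\phi$ with $P_0\phi=\phi$. Hence, for $0\le h\in C_c^\infty(\Pi)$, the function
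$$Kh(\cdot,t)=\int_0^\infty P_s[h(\cdot,t+s)]\,ds$$
is smooth and nonnegative, and $\mathcal K^*Kh=h$.

We have $\|\gamma_s\|_1=1$, $\|\gamma_s\|_\infty=Cs^{-Q/2}$ and $\det e^{-sB}=1$. So Young's inequality on $\mathbb R^N$ gives, for $1\le p_0\le p$,
$$\|Kh(\cdot,t)\|_p\le C\int_0^\infty s^{-\frac Q2(\frac1{p_0}-\frac1p)}\|h(\cdot,t+s)\|_{p_0}\,ds .$$
It follows that
$$\|Kh\|_{L^p(\Pi)}\le C\|h\|_{p_0}\tag{10}$$
in each of the following cases.

- For (a), take $(p_0,p)=(n/3,n)$. The time kernel is $s^{2/n-1}$. Apply the Hardy–Littlewood–Sobolev inequality: convolution with $|s|^{1/p_0-1/p-1}$ maps $L^{p_0}(\mathbb R)$ to $L^p(\mathbb R)$ when $1<p_0<p<\infty$.
- For (b), take $(p_0,p)=(q,\infty)$ and set $r=1$, $\rho=q'$. The time kernel $s^{-Q/(2q)}$ lies in $L^{q'}(0,T)$ because $q>n/2$.

In both cases $\frac1r+\frac\theta p=1$, and we may define $\mu>0$ by
$$\frac1\mu=1+\frac{1-\theta}p=\frac1\rho+\frac1{p_0}.$$

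Now take $\psi=\varepsilon+Kh$ and $\varphi=\psi^\theta$ in (9). Since $(1-\theta)/\theta=L$, the gradient terms cancel by (8), leaving
$$\theta\int Uh\,\psi^{\theta-1}\le\int R\psi^\theta\le\|R\|_r\|\psi\|_p^\theta .$$
Here the norm of $\psi$ is taken over the bounded set carrying $U$ and $R$. By Hölder's inequality,
$$\|Uh\|_\mu\le\|Uh\,\psi^{\theta-1}\|_1\,\|\psi\|_p^{1-\theta}\le\theta^{-1}\|R\|_r\|\psi\|_p .$$
Letting $\varepsilon\downarrow0$ and using (10), we get
$$\|Uh\|_\mu\le C\|R\|_r\|h\|_{p_0}.$$
By Fatou's lemma this holds for every nonnegative $h\in L^{p_0}(\Pi)$. The choice $h=\min(U,j)^{\rho/p_0}$ gives $\|\min(U,j)\|_\rho\le C\|R\|_r$. Let $j\to\infty$. ∎

## 3. The supremum bound

From now on $u$ is as in the Theorem. Multiply (3) formally by $\Phi'(u)\varphi$ and integrate by parts. By (4), each boundary term vanishes or has a favourable sign. This gives the usual energy inequality, which is proved in Section 4.

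**Lemma 2.** *Let $\Phi\in C^1(\mathbb R)$ be convex, zero on $(-\infty,s_0]$ and $C^2$ on $[s_0,\infty)$, where $s_0\ge M$. Set $\Phi''(s_0)=0$. Suppose that $\Phi(u)$, $\Phi'(u)(|F|+|G|)$ and $\Phi''(u)|F||\nabla u|$ are integrable. Then, for all nonnegative $\varphi\in C^\infty(\mathbb R^{N+1})$,*
$$-\int_{\Omega_T}\Phi(u)Y\varphi\le\int_{\Omega_T}\Big[\big(\Phi'(u)G-\Phi''(u)F\cdot\nabla u\big)\varphi-\Phi'(u)F\cdot\nabla\varphi\Big].\tag{11}$$

**Proposition 3.** *There is $I_0=I_0(N,B,\lambda,\Lambda,q)>0$ such that, if $M\le1$ and $I(1)\le I_0$, then $u\le4$ in $\Omega_T$.*

*Proof.* Let $E=\{u>1\}$, and assume $|E|>0$. Fix $\nu=5/9$. For $1\le k\le2$ put
$$\Phi(s)=(s_+^\nu-k)_+^2,\qquad U=\Phi(u),\qquad E_k=\{u_+^\nu>k\}\subset E,$$
and extend $U$ by zero outside $\Omega_T$.

The exponent $\nu$ exceeds $1/2$, which makes $\Phi$ convex. It is also small enough that we know in advance that
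$$u_+^{2\nu}\in L^{\rho_0}(\Omega_T),\qquad\text{where }\ \frac1{\rho_0}=1-\frac{11}{5n}.\tag{12}$$
Indeed, if $n\ge5$ then $2\nu\rho_0\le125/63<2$. If $n=4$ then $N=m_0=2$ and $2\nu\rho_0<4$. In that case $u\in L^4(\Omega_T)$ by Ladyzhenskaya's inequality $\|w\|_4^4\le C\|w\|_2^2\|w\|_{H^1}^2$ on $\Omega$.

**Step 1: $U$ satisfies (9).** On $E_k$ we have
$$\Phi'(u)=2\nu u^{\nu-1}\sqrt U,\qquad \Phi''(u)=2\nu(2\nu-1)u^{2\nu-2}+2\nu(1-\nu)k\,u^{\nu-2},$$
so $\frac19u^{2\nu-2}\le\Phi''(u)\le u^{2\nu-2}$. Since $u>1$ there, we also have $|bu+f|\le\sqrt{2W}\,u$ and $|du+g|\le Wu$. With $\xi=u^{\nu-1}|\nabla u|$, it follows that on $E_k$
$$\begin{aligned}
\Phi''(u)F\cdot\nabla u&\ge\tfrac\lambda{10}\,\xi^2-CWu^{2\nu},\\
\Phi'(u)(|F|+|\nabla u|)&\le C\sqrt U\,(\xi+\sqrt W\,u^\nu),\\
\Phi'(u)|G|&\le2\sqrt U\,(|c|\,\xi+Wu^\nu).
\end{aligned}\tag{13}$$
Also $\Phi''(u)|F||\nabla u|\le C(\xi^2+Wu^{2\nu})$. All these terms are integrable by (12), because $\xi\in L^2(E)$ and $|c|^2+W\in L^{n/2}$. So Lemma 2 applies.

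By (4), $\sqrt U\in L^2_{y,t}H^1_0(\mathcal V)$, and hence $-\int U\Delta\varphi=\int\Phi'(u)\nabla u\cdot\nabla\varphi$. Adding this to (11) gives
$$\int U\,\mathcal K^*\varphi\le\int_{E_k}\Big[\Phi'(u)(\nabla u-F)\cdot\nabla\varphi+\big(\Phi'(u)G-\Phi''(u)F\cdot\nabla u\big)\varphi\Big].$$
Insert (13), and use Young's inequality to absorb the two terms linear in $\xi$ into $-\frac\lambda{10}\xi^2\varphi$. Since $u^{2\nu}\le2U+8$ on $E_k$, we obtain (9) with
$$R=C\big((|c|^2+W)\,U+W\mathbf 1_{E_k}\big)$$
and $L=L(m_0,\lambda,\Lambda)$. We may assume $L\ge4$.

**Step 2: apply Lemma 1(a).** Since $\theta\le1/5$, we have $\rho\le\rho_0$. Thus $\|U\|_\rho<\infty$ by (12). Put
$$\alpha=\frac2n-\frac1q>0,\qquad \beta=\|c\|_{L^n(E)}^2+|E|^\alpha\|W\|_{L^q(E)}\le I_0^{2/n}+I_0^{1/q}.$$
Then $\||c|^2+W\|_{L^{n/2}(E)}\le\beta$ and $\frac1r-\frac1q=\frac1\rho+\alpha$. Lemma 1(a) and Hölder's inequality give
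$$\|U\|_\rho\le C\|R\|_r\le C\beta\|U\|_\rho+C\beta\,|E|^{-\alpha}|E_k|^{1/\rho+\alpha}.$$
If $I_0$ is small, we conclude that
$$\|U\|_\rho\le C\beta\,|E|^{-\alpha}|E_k|^{1/\rho+\alpha}.\tag{14}$$

**Step 3: iterate.** Let $k_j=2-2^{-j}$ and $z_j=(|E_{k_j}|/|E|)^{1/\rho}$, so that $z_0=1$. For $k=k_j$ we have $U\ge4^{-j-1}$ on $E_{k_{j+1}}$. Thus (14) gives
$$z_{j+1}\le C\beta\,4^jz_j^{1+\alpha\rho}.$$
Choose $I_0$ so small that $C\beta\le4^{-1/(\alpha\rho)}$. By induction, $z_j\le4^{-j/(\alpha\rho)}$. Hence $|E_2|=0$, which means $u\le2^{9/5}<4$. ∎

**Proof of the second inequality in (7).** Split $(0,T)$ into at most $1+I(m)/I_0$ consecutive intervals $(t_j,t_{j+1})$, with $t_0=0$, each contributing at most $I_0$ to the integral $I(m)$.

Suppose that $u(\cdot,t_j)\le4^jm$, as is true for $j=0$. On $\Omega\times(t_j,t_{j+1})$, the function $u/(4^jm)$ is a subsolution satisfying (4) with bound $1$. Its sources are $f/(4^jm)$ and $g/(4^jm)$, so $W$ does not increase. The set where it exceeds $1$ lies in $\{u>m\}$.

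Proposition 3 therefore gives $u\le4^{j+1}m$ on this slab. By continuity in $L^2$, the same holds at time $t_{j+1}$. Induction gives $u\le4^{1+I(m)/I_0}m$ in $\Omega_T$. ∎

## 4. The energy inequality and the trace bound

It remains to prove Lemma 2 and the first inequality in (7). Constants in this section may depend on everything except the parameters $\varepsilon$, $\tau$ and the frozen time $t$ below.

For Lemma 2 we may assume that $\Phi''$ is continuous with compact support in $(s_0,\infty)$. The general case follows by multiplying $\Phi''$ by cutoffs increasing to $\mathbf 1_{(s_0,\infty)}$ and using dominated convergence. In particular, $\Phi'$ and $\Phi''$ are now bounded.

### 4.1 The interior

Let $Z$ be either $Y$ or $-X$. Suppose that $Zw\le\operatorname{div}J+H$ on an open set, with $w,\nabla w,J\in L^2_{\rm loc}$ and $H\in L^1_{\rm loc}$. Then
$$Z\Phi(w)\le\operatorname{div}(\Phi'(w)J)-\Phi''(w)J\cdot\nabla w+\Phi'(w)H.\tag{15}$$

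To see this, convolve with a standard mollifier $\phi_\varepsilon$ on $\mathbb R^{N+1}$:
$$Zw_\varepsilon\le\operatorname{div}J_\varepsilon+H_\varepsilon-w*(X\phi_\varepsilon).$$
The last term tends to $0$ in $L^2_{\rm loc}$, because $X\phi_\varepsilon=\varepsilon^{-N-1}(X\phi)(\cdot/\varepsilon)$ and $\int X\phi=0$. Multiply by $\Phi'(w_\varepsilon)\ge0$, use the classical chain rule, and let $\varepsilon\to0$. This proves (15). The same computation for the equality in (1), with multiplier $2u_\varepsilon$, gives
$$Z(u^2)=2\operatorname{div}(uS)-2S\cdot\nabla u.\tag{16}$$

To apply (15) to (3), we must check that $bu\in L^2_{\rm loc}(\Omega_T)$. Since $|b|^2\in L^q$, it suffices to show that $U=(\zeta u)^2\in L^{q'}$ for each $\zeta\in C_c^\infty(\Omega_T)$. By (16),
$$(Z-\Delta)U=2\operatorname{div}(\zeta uJ)+H,\qquad J=\zeta S-\nabla(\zeta u)\in L^2,\quad H\in L^1,\tag{17}$$
and all terms have compact support. Put $R=|J|^2+|H|$.

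If $Z=Y$, Young's inequality turns (17) into (9) with $L=1$. Lemma 1(b) gives $U\in L^{q'}$.

If $Z=-X$, then (17) contains no time derivative, so it holds for almost every fixed $t$. Fix a nonzero $\omega\in C_c^\infty(0,1)$ with $\omega\ge0$, and let $0<\tau\le1$. The function $(x,s)\mapsto U(x,t)\,\omega(s/\tau)$ then satisfies (9) with $L=1$ and source
$$R(x,t)\,\omega(s/\tau)+\tau^{-1}U(x,t)\,|\omega'(s/\tau)|.$$
Lemma 1(b), with $T=1$, gives
$$\tau^{1/q'}\|U(t)\|_{q'}\le C\big(\tau\|R(t)\|_1+\|U(t)\|_1\big).$$
By (1), $\|U(t)\|_1$ is bounded. Taking $\tau=(1+\|R(t)\|_1)^{-1}$ yields $\|U(t)\|_{q'}^{q'}\le C(1+\|R(t)\|_1)$, which is integrable in $t$.

In both cases $F\in L^2_{\rm loc}$, and clearly $G\in L^1$. So (15) applies to (3). This proves (11) for nonnegative Lipschitz $\varphi$ with compact support in $\Omega_T$.

### 4.2 The boundary $\Gamma$

Let $\delta(y)$ be a $C^{1,1}$ function that is positive exactly on $\mathcal U$ and equals the signed distance near $\partial\mathcal U$. Then $-X\delta$ is a locally Lipschitz extension of $\sigma$, which we still call $\sigma$.

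Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\eta_\varepsilon=\chi(\delta/\varepsilon),\qquad\Sigma_\varepsilon=\Omega_T\cap\{\delta<2\varepsilon\}.$$
Then
$$|\Sigma_\varepsilon|\le C\varepsilon,\qquad\nabla\eta_\varepsilon=0,\qquad Y\eta_\varepsilon=Z\eta_\varepsilon=\varepsilon^{-1}\chi'(\delta/\varepsilon)\,\sigma .$$

Let $\varphi\ge0$ be Lipschitz with compact support in $\mathcal O$. By §4.1, (11) holds for $\varphi\eta_\varepsilon$. It will therefore hold for $\varphi$ once we show that
$$\limsup_{\varepsilon\to0}\int_{\Omega_T}\Phi(u)\,\varphi\,Z\eta_\varepsilon\le0.\tag{18}$$

Extend $u$ by $M$ and $S$ by $0$ to $\mathcal O$. Because $\Omega$ is a product, the $v$-gradient of the extension is the zero extension of $\nabla u$. Green's formula (2) for $u-M$, together with (4), says that
$$Zu\le\operatorname{div}S\quad\text{in }\mathcal O\cap\{\sigma>0\}.$$
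By (15), $Z\Phi(u)\le\operatorname{div}J+H$ on this open set, where $J=\Phi'(u)S\in L^2$ and $H=-\Phi''(u)S\cdot\nabla u\in L^1$. Also $\Phi(u)\in L^2$, and these three functions vanish outside $\Omega_T$.

Test this inequality with $\varphi\,(1-\eta_\varepsilon)\,\chi(\sigma/\sqrt\varepsilon)$. We obtain
$$\int\Phi(u)\,\varphi\,\chi(\sigma/\sqrt\varepsilon)\,Z\eta_\varepsilon\le C\int_{\Sigma_\varepsilon}\Big(\frac{\Phi(u)+|J|}{\sqrt\varepsilon}+|H|\Big).$$
The same bound holds without the factor $\chi(\sigma/\sqrt\varepsilon)$, because $(1-\chi(\sigma/\sqrt\varepsilon))\,Z\eta_\varepsilon\le C\varepsilon^{-1/2}\mathbf 1_{\Sigma_\varepsilon}$ in $\Omega_T$. By the Cauchy–Schwarz inequality, the right side is at most
$$C\big(\|\Phi(u)\|_{L^2(\Sigma_\varepsilon)}+\|J\|_{L^2(\Sigma_\varepsilon)}+\|H\|_{L^1(\Sigma_\varepsilon)}\big),$$
which tends to $0$. This proves (18).

### 4.3 The remaining boundary

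Let $\varphi\ge0$ be smooth. We may assume that it has compact support in $\mathbb R^{N+1}$. With $\ell(v)=\operatorname{dist}(v,\mathbb R^{m_0}\setminus\mathcal V)$, apply §4.2 to
$$\varphi\,\chi(\ell/\varepsilon)\,\chi(t/\varepsilon)\,\chi((T-t)/\varepsilon).$$
We have $Y\ell=0$, and the derivative of the last factor has a favourable sign. So the derivatives of the cutoffs add to the right side of (11) at most
$$\frac C\varepsilon\int_{\Omega_T\cap\{t<2\varepsilon\}}\Phi(u)+\frac C\varepsilon\int_{\Omega_T\cap\{\ell<2\varepsilon\}}\Phi'(u)|F| .$$
The first term tends to $0$, because $u\in C([0,T];L^2)$ and $\Phi(u(\cdot,0))=0$.

Since $\Phi'(u)\le C\min\{1,(u-M)_+\}$, we have $\Phi'(u)(1+|u|)\le C(u-M)_+$. So the second term is at most
$$C\int_{\Omega_T\cap\{\ell<2\varepsilon\}}\frac{(u-M)_+}{\ell}\,\big(|\nabla u|+|b|+|f|\big).$$
Hardy's inequality on a bounded Lipschitz domain [N] states that $\|w/\ell\|_2\le C\|\nabla w\|_2$ for $w\in H^1_0(\mathcal V)$. By (4), the integrand therefore lies in $L^1(\Omega_T)$, so this term also tends to $0$. Lemma 2 is proved. ∎

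### 4.4 The trace on $\Gamma^-$

Let $\overline M=\sup_{\Omega_T}u$, which is finite by Section 3. Take $0\le\varphi\in C_c^1(\mathcal O\cap\{\sigma<0\})$. Apply (2) to $u-\overline M$ with the test function $\varphi(1-\eta_\varepsilon)$, and let $\varepsilon\to0$:
$$\int_\Gamma\sigma\,(u_\Gamma-\overline M)\,\varphi=\lim_{\varepsilon\to0}\int_{\Omega_T}(u-\overline M)\,\varphi\,Z\eta_\varepsilon\ge0 .$$
The sign holds because $u\le\overline M$ and $Z\eta_\varepsilon\le0$ on the support of $\varphi$. Hence $u_\Gamma\le\overline M$ almost everywhere on $\Gamma^-$. This is the first inequality in (7), and the Theorem is proved. ∎

## References

- **[A]** D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967).
- **[AH]** B. Avelin, M. Hou, *Weak and Perron solutions for stationary Kramers–Fokker–Planck equations in bounded domains*, arXiv:2405.04070.
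- **[AR]** F. Anceschi, A. Rebucci, *A note on the weak regularity theory for degenerate Kolmogorov equations*, arXiv:2107.04441.
- **[DH]** H. Dietert, J. Hirsch, *Regularity for rough hypoelliptic equations*, arXiv:2209.08077.
- **[DL]** R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
- **[DMNZ]** H. Dietert, C. Mouhot, L. Niebel, R. Zacher, *Critical trajectories in kinetic geometry*, arXiv:2508.14868.
- **[GIMV]** F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).
- **[GM]** J. Guerand, C. Mouhot, *Quantitative De Giorgi methods in kinetic theory*, J. Éc. polytech. Math. 9 (2022).
- **[H]** M. Hou, *Boundedness of weak solutions to degenerate Kolmogorov equations of hypoelliptic type in bounded domains*, arXiv:2407.00800.
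- **[LP]** E. Lanconelli, S. Polidoro, *On a class of hypoelliptic evolution operators*, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994).
- **[LSU]** O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
- **[N]** J. Nečas, *Sur une méthode pour résoudre les équations aux dérivées partielles du type elliptique, voisine de la variationnelle*, Ann. Scuola Norm. Sup. Pisa 16 (1962).
- **[PP]** A. Pascucci, S. Polidoro, *The Moser's iterative method for a class of ultraparabolic equations*, Commun. Contemp. Math. 6 (2004).
- **[Si]** L. Silvestre, *Hölder estimates for kinetic Fokker–Planck equations up to the boundary*, arXiv:2206.12387.
- **[St]** G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965).
- **[Z]** Y. Zhu, *Regularity of kinetic Fokker–Planck equations in bounded domains*, arXiv:2206.04536.
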